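# NEIGHBOURHOODS OF SPATIAL GRAPHS, LINKING NUMBERS AND FINITE TYPE INVARIANTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vassiliev invariants of order one classify spatial graphs up to delta moves. We show that no order is enough, with any coefficients, once a spatial graph is remembered only through its regular neighbourhood, that is, as a handlebody-link. There are inequivalent systems of linking numbers which, for every $n$, are carried by handlebody-links having the same invariants of order $\le n$ in every abelian group. The obstruction is arithmetic. For a natural family of systems indexed by positive definite quadratic forms, finite type invariants determine exactly the genus of the form.

## Introduction

By a theorem of Goussarov [2] and Habiro [4], two knots are $C_k$-equivalent exactly when their Vassiliev invariants of order less than $k$ agree. The same statement is conjectured for string links (see [10]), and it is false for links.

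Taniyama and Yasuhara [16] obtained a substitute for spatial graphs by changing the notion of finite type invariant. For $k=2$ no change is needed: invariants of order one classify the embeddings of any graph up to $C_2$-moves, that is, delta moves [16, Corollary 1.2].

Another possible repair is to keep Vassiliev invariants and raise the order. Given two distinct $C_k$-equivalence classes, is there an $n$ such that invariants of order $\le n$ distinguish every member of one from every member of the other?

We answer this question for spatial graphs up to Suzuki's neighbourhood equivalence [15], also known as handlebody-links [5]. The answer is negative for every $k\ge2$, even when $n$ may depend on the classes and all coefficient groups are allowed (Corollary 1.3). Finite type invariants of handlebody-links do not even determine the linking numbers.

The linking numbers of a handlebody-link form a system of matrices, defined up to integral changes of basis. We show that no order separates two systems related by rational changes of basis whose denominators can avoid any given primes (Theorem 1.1). In the other direction, finite type invariants determine the system modulo every prime power (Proposition 1.2). For quadratic forms these two conditions meet in the classical notion of genus (Corollary 1.4).

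Finite type invariants of handlebody-knots were studied by Ishii and Kishimoto [6], who proved that in genus two those of order $\le4$ are constant. Linking numbers of two-component handlebody-links are treated by Mizusawa [12] and Mizusawa and Nikkuni [13], and Milnor invariants by Kotorii and Mizusawa [7]. We follow Habegger and Lin [3] in passing to string links, and Lin [8] and Mellor and Thurston [11] in viewing finite type invariants as invariant polynomials. The new step is to extend handle slides to rational matrices and to find string links that such a rational slide carries to actual string links.

Our results do not settle the Goussarov–Habiro conjecture for string links, which is a dimension subgroup problem (see [9]). Also, while our linking systems are fixed, the handlebody-links carrying them depend on $n$. We do not produce two handlebody-links whose invariants agree in all orders at once.

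## 1. Handlebody-Links and Linking Systems

Fix $\mu\ge2$ and positive integers $g_1,\dots,g_\mu$, and put $g=g_1+\dots+g_\mu$. A *handlebody-link* is an ordered union $H=H_1\cup\dots\cup H_\mu$ of disjoint handlebodies in $S^3$, with $H_i$ of genus $g_i$, taken up to ambient isotopy.

Let $G$ be the disjoint union of $\mu$ bouquets, the $i$-th having $g_i$ loops. Every handlebody-link is the regular neighbourhood $N(f)$ of an embedding $f:G\to S^3$.

An invariant $v$ of handlebody-links with values in an abelian group has *order $\le n$* if $f\mapsto v(N(f))$ is a Vassiliev invariant of order $\le n$. Explicitly, given $n+1$ crossing changes of $f$ in disjoint balls, we require
$$\sum_{K\subset\{1,\dots,n+1\}}(-1)^{|K|}v(N(f_K))=0,$$
where $f_K$ results from the changes indexed by $K$. One may instead impose this for all spines of handlebody-links. All our results hold for that definition too, with the same proofs.

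Let $\mathcal L$ be the rational vector space of families $A=(A_{ij})_{i<j}$, where $A_{ij}$ is a $g_i\times g_j$ matrix. A *linking system* is an element of $\mathcal L$ with integer entries. We say that $H$ *carries* $A$ if, for some bases of the groups $H_1(H_i;\mathbb Z)$, each $A_{ij}$ is the matrix of linking numbers between the $i$-th and $j$-th components.

Let $P=(P_1,\dots,P_\mu)$, where $P_i$ is a rational $g_i\times g_i$ matrix of determinant $\pm1$. It acts on $\mathcal L$ by
$$(PA)_{ij}=P_i\,A_{ij}\,{}^tP_j .$$
We call two linking systems $A$ and $A'$

- *equivalent* if $PA=A'$ for some integral $P$;
- *semi-equivalent* if, for every positive integer $m$, we have $PA=A'$ for some $P$ whose denominators are prime to $m$;
- *equivalent modulo $q$* if $PA\equiv A'\pmod q$ for some integral $P$.

The systems carried by $H$ form one equivalence class. This class is unchanged by a $C_k$-move on a spine when $k\ge2$. It is also unchanged by link-homotopy, that is, by crossing changes within one component.

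We call linking systems $A^0,\dots,A^r$ *inseparable* if for every $n$ there are handlebody-links $H^0,\dots,H^r$, with $H^j$ carrying $A^j$, such that
$$v(H^0)=\dots=v(H^r)$$
for every invariant $v$ of order $\le n$ with values in any abelian group.

Sections 2, 3 and 4 are devoted to the proof of the following theorem.

**Theorem 1.1.** *If each of the linking systems $A^1,\dots,A^r$ is semi-equivalent to $A^0$, then $A^0,\dots,A^r$ are inseparable.*

The next three statements are proved in Section 5.

**Proposition 1.2.** *Inseparable linking systems are equivalent modulo every prime power.*

Suppose that $\mu=3$ and $g_1=g_2=g_3$. For a square integer matrix $C$ of this size, let $A(C)$ be the system with
$$A_{12}=A_{23}=I,\qquad A_{13}=C.$$

**Corollary 1.3.** *Let $p$ be an odd prime. For an integer $u$ prime to $p$, put*
$$C_u=\begin{pmatrix}u&p\\0&0\end{pmatrix}.$$

(i) *$A(C_u)$ and $A(C_{u'})$ are equivalent if and only if $u\equiv u'\pmod p$.*

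(ii) *$A(C_{u_0}),\dots,A(C_{u_r})$ are inseparable if and only if the $u_j$ have the same Legendre symbol modulo $p$.*

*In particular, there are $(p-1)/2$ fixed linking systems which, for every $n$, are carried by handlebody-links with the same invariants of order $\le n$. No two of these handlebody-links are link-homotopic, or $C_k$-equivalent for any $k\ge2$.*

**Corollary 1.4.** *Let $C^0,\dots,C^r$ be positive definite symmetric integer matrices of the same size. Then $A(C^0),\dots,A(C^r)$ are inseparable if and only if the quadratic forms $C^j$ lie in one genus.*

*Examples.* The smallest case of Corollary 1.3 is $p=5$, $u=1$, $u'=4$. Corollary 1.4 applies to the inequivalent forms $x^2+14y^2$ and $2x^2+7y^2$, and to the 24 positive definite even unimodular forms of rank 24.

*Remark.* Three components are needed. Integer matrices that are equivalent modulo every prime power have the same elementary divisors. So for $\mu=2$, Proposition 1.2 shows that inseparable systems are equivalent.

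## 2. String Links and Handle Slides

Fix $n\ge1$ until the end of Section 4.

Let $B\subset S^3$ be a ball. Let $W_1,\dots,W_\mu$ be disjoint, unknotted and unlinked handlebodies of genera $g_1,\dots,g_\mu$, each attached to $B$ along a disc $D_i\subset\partial B$. Put $W=B\cup W_1\cup\dots\cup W_\mu$. In each $W_i$ choose $g_i$ standard disjoint oriented framed arcs with ends on $D_i$, one running through each 1-handle. Then $W$ is a regular neighbourhood of the union of $B$ and these arcs.

Let $\mathcal T$ be the set of embeddings $T:W\to S^3$ that are the identity on $B$, up to isotopy relative to $B$. Such an embedding amounts to the framed tangle formed by the images of the arcs in the ball $S^3-\operatorname{int}B$. The inclusion gives a trivial tangle. Identify this ball with $D^2\times[0,1]$ so that this tangle becomes the trivial string link. Then $\mathcal T$ becomes the monoid of framed $g$-component string links.

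Each $T\in\mathcal T$ gives a handlebody-link
$$H(T)=T(W_1)\cup\dots\cup T(W_\mu).$$
Closing the arcs in the discs $D_i$ gives homology bases, and hence a linking system $\operatorname{lk}(T)$ carried by $H(T)$. Its entries are linking numbers of the string link $T$. So $\operatorname{lk}$ is additive under products, and it takes every integral value in $\mathcal L$.

By a *modification* of $T$ we mean a finite sequence of crossing changes and framing changes, all made in one ball. Let $J_k\subset\mathbb Z\mathcal T$ be spanned by the alternating sums associated with $k$ modifications in disjoint balls. By telescoping, $J_k$ is also spanned by those sums in which each modification is a single change. The $J_k$ are ideals, $J_1$ is the augmentation ideal, and $J_kJ_l\subset J_{k+l}$. Put
$$R=\mathbb Z\mathcal T/J_{n+1}.$$
The linear extension of $\operatorname{lk}$ vanishes on $1$ and on $J_2$, so it is defined on $R$.

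**Lemma 2.1.** *The ring $R$ is finitely generated as an abelian group, and the image $X$ of $\mathcal T$ in $R$ is a group.*

*Proof.* Write $\mathcal T=\mathbb Z^g\times\mathcal S$, where $\mathcal S$ consists of the zero-framed string links. A crossing change can be followed, in the same ball, by a framing change that restores the zero framing. Thus $J_{n+1}$ contains the $(n+1)$-st term $F_{n+1}$ of the Vassiliev filtration of $\mathbb Z\mathcal S$. It also contains $\mathfrak a^{n+1}$, where $\mathfrak a$ is the augmentation ideal of $\mathbb Z[\mathbb Z^g]$. So $R$ is a quotient of
$$(\mathbb Z[\mathbb Z^g]/\mathfrak a^{n+1})\otimes(\mathbb Z\mathcal S/F_{n+1}).$$
Both factors are finitely generated, the second because there are finitely many chord diagrams in each degree.

String links modulo $C_{n+1}$-equivalence form a group, and $C_{n+1}$-equivalent string links are congruent modulo $F_{n+1}$ [4, Theorem 5.4 and Corollary 6.8]. Hence $X$ is a group. □

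Let $\Gamma$ be the group of isotopy classes, relative to $B$, of homeomorphisms of $W$ that fix $B$ pointwise and act with determinant one on each $H_1(W_i;\mathbb Z)$. It acts on $\mathcal T$ by $\gamma T=T\circ\gamma^{-1}$. Put
$$\mathbf S=SL_{g_1}\times\dots\times SL_{g_\mu}.$$

**Lemma 2.2.** *This action has the following properties.*

(i) *$H(\gamma T)=H(T)$.*

(ii) *There is a surjective homomorphism $\rho:\Gamma\to\mathbf S(\mathbb Z)$ with $\operatorname{lk}(\gamma T)=\rho(\gamma)\operatorname{lk}(T)$.*

(iii) *The action preserves each $J_k$.*

*Proof.* Part (i) holds because $\gamma$ preserves each $W_i$.

For (ii), let $\rho(\gamma)$ be the inverse transpose of the action on homology. Handle slides realize the elementary matrices, so $\rho$ is onto.

For (iii), isotope the images of the arcs under $\gamma^{-1}$ so that in each 1-handle of $W$ they run parallel to the core. A modification of $T$ in a ball then changes $\gamma T$ only in that ball, by crossing changes and framing changes of the parallel strands. So it induces a modification of $\gamma T$. □

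Thus $\Gamma$ acts on the additive group $R$ and preserves $X$. The action need not respect products. Put
$$U=R/\langle\,\gamma a-a:\gamma\in\Gamma,\ a\in R\,\rangle,$$
and let $e$ be the order of the torsion subgroup of $U$.

**Lemma 2.3.** *Let $T,T'\in\mathcal T$ have the same image in $U\otimes\mathbb Q$ and the same image in $R/eR$. Then $v(H(T))=v(H(T'))$ for every invariant $v$ of order $\le n$.*

*Proof.* The class of $T-T'$ in $U$ is $eu$ for some $u\in U$. This class is torsion, so $u$ is torsion and $eu=0$.

The linear extension of $T\mapsto v(H(T))$ vanishes on $J_{n+1}$, since $v$ has order $\le n$ and framing changes do not affect $H(T)$. By Lemma 2.2(i) it factors through $U$. □

## 3. Rational Handle Slides

Put $V=R\otimes\mathbb Q$. Let $\Lambda\subset V$ be the image of $R$, which is both a subring and a lattice, and let $\bar X\subset\Lambda$ be the image of $X$. Coordinates on $V$ refer to a fixed basis of $\Lambda$.

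Let $Y$ be the set of rational points of the Zariski closure of $\bar X$ in $V$. Since $J_1^{n+1}\subset J_{n+1}$, it is a unipotent group, and $(y-1)^{n+1}=0$ for every $y\in Y$. The map $\operatorname{lk}:Y\to\mathcal L$ is a surjective homomorphism.

Let $\Delta\subset\bar X$ be the image of $X\cap(1+eR)$. It has finite index in $\bar X$, since $R/eR$ is finite.

**Lemma 3.1.** *There is a positive integer $M$ with $Y\cap(1+M\Lambda)\subset\Delta$.*

*Proof.* Unipotent groups in characteristic zero are connected, so $\Delta$ is Zariski dense in $Y$. Each term of its lower central series is then dense in the corresponding term for $Y$. Choose $x_1,\dots,x_d\in\Delta$ which, taken in order, give bases of the successive lower central quotients of $Y$.

The Mal'cev coordinate map $(t_1,\dots,t_d)\mapsto x_1^{t_1}\cdots x_d^{t_d}$ is an isomorphism of varieties from $\mathbb Q^d$ to $Y$. Its inverse is given by rational polynomials in the coordinates of $y-1$, without constant terms. Let $M$ be a common denominator of their coefficients. If $y\in Y\cap(1+M\Lambda)$, then all the $t_i$ are integers, so $y\in\Delta$. □

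**Lemma 3.2.** *There is an algebraic representation $\lambda:\mathbf S\to GL(V)$ over $\mathbb Q$ such that, for $P\in\mathbf S(\mathbb Q)$ and $a\in V$:*

(i) *$\lambda(P)$ preserves $Y$ and the image of each $J_k\otimes\mathbb Q$;*

(ii) *$\operatorname{lk}(\lambda(P)a)=P\operatorname{lk}(a)$;*

(iii) *$\lambda(P)a$ and $a$ have the same image in $U\otimes\mathbb Q$.*

*Proof.* Let $\mathbf G\subset GL(V)\times\mathbf S$ be the Zariski closure of the pairs $(\gamma,\rho(\gamma))$. The three properties are closed conditions on such a pair. They hold on $\Gamma$, and hence on $\mathbf G$.

Since $\mathbf S(\mathbb Z)$ is Zariski dense in $\mathbf S$, the projection $\mathbf G\to\mathbf S$ is onto. By Levi's theorem the induced surjection of Lie algebras splits over $\mathbb Q$. As $\mathbf S$ is semisimple and simply connected, the splitting integrates to a homomorphic section $\mathbf S\to\mathbf G$. Let $\lambda$ be its first component. □

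The maps $\lambda(P)$ are our rational handle slides. They preserve all rational invariants of order $\le n$, but need not preserve $\bar X$. The next lemma provides points at which we can control their denominators.

**Lemma 3.3.** *There is a polynomial map $s:\mathcal L\to Y$ over $\mathbb Q$ such that*
$$\operatorname{lk}(s(A))=A,\qquad s(PA)=\lambda(P)s(A)$$
*for all $A\in\mathcal L$ and $P\in\mathbf S(\mathbb Q)$.*

*Proof.* For $1\le k\le n$, let $Y_k$ be the image of $Y$ in $V_k=(\mathbb Z\mathcal T/J_{k+1})\otimes\mathbb Q$. Put $Y_0=\mathcal L$. We have $\mathbf S$-equivariant surjective homomorphisms of unipotent groups
$$Y=Y_n\to\dots\to Y_1\xrightarrow{\ \operatorname{lk}\ }Y_0 .$$
Each has a polynomial section, obtained from a linear section of Lie algebras by $\log$ and $\exp$.

The kernel of $Y_k\to Y_{k-1}$ is $1+Z_k$ for a linear subspace $Z_k$ of $(J_k/J_{k+1})\otimes\mathbb Q$. For $y\in Y_k$ and $z\in Z_k$ we have $y(1+z)=y+z$. So the fibres are translates of $Z_k$ in $V_k$.

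Let $s_0$ be the identity, and suppose that an equivariant section $s_{k-1}:\mathcal L\to Y_{k-1}$ is given. Its polynomial lifts to $Y_k$ form a nonempty $\mathbf S$-stable affine subspace $\mathcal E$ of the space of polynomial maps $\mathcal L\to V_k$.

Take $\sigma\in\mathcal E$. Its orbit spans a finite-dimensional representation of $\mathbf S$. By complete reducibility, $\sigma$ is the sum of an invariant vector $s_k$ and a linear combination of the differences $P\cdot\sigma-\sigma$. Hence $s_k\in\mathcal E$, and $s_k$ is an equivariant lift. Put $s=s_n$. □

## 4. Realization by Actual String Links

For a positive integer $q$, call a vector or matrix *$q$-integral* if its denominators are prime to $q$. Write $a\equiv b\pmod q$ if $(a-b)/q$ is $q$-integral.

Fix a positive multiple $D$ of $n!M$ such that $D\lambda$ and $Ds$ are given by polynomials with integer coefficients. For $Q\in\mathbf S(\mathbb Q)$ we then have
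$$Q\equiv1\pmod{D^2}\quad\Longrightarrow\quad\lambda(Q)\equiv1\pmod D.\tag{$*$}$$

**Lemma 4.1.** *Let $A$ be a linking system, and let $q_1,\dots,q_r$ be pairwise coprime and prime to $D$. Let $y_j\in Y$ be $q_j$-integral with $\operatorname{lk}(y_j)=A$. Then there is $x\in\bar X$ with $\operatorname{lk}(x)=A$ and $x\equiv y_j\pmod{q_j}$ for all $j$.*

*Proof.* We use induction on $r$. The case $r=0$ holds because $\operatorname{lk}$ takes every integral value on $\bar X$.

Suppose that $x$ satisfies the conditions for $j<r$. Put $z=x^{-1}y_r$ and $q=q_1\cdots q_{r-1}$. Then $\operatorname{lk}(z)=0$, and $\delta z\in\Lambda$ for some positive integer $\delta$ prime to $q_r$. Choose a positive integer $m$ with
$$m\equiv0\pmod{n!\,Mq\,\delta^n},\qquad m\equiv1\pmod{q_r},$$
and expand
$$z^m=\sum_{i=0}^n\binom mi(z-1)^i .$$

For $1\le i\le n$ the binomial coefficient is divisible by $Mq\delta^n$. So $z^m\in1+Mq\Lambda$, and Lemma 3.1 gives $z^m\in\bar X$.

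Since $n!$ is prime to $q_r$, we also have $\binom mi\equiv\binom1i\pmod{q_r}$. So $z^m\equiv z\pmod{q_r}$. Therefore $xz^m$ has the required properties. □

*Proof of Theorem 1.1.* By semi-equivalence we can successively choose $P^1,\dots,P^r$ such that $P^jA^0=A^j$ and the common denominator $c_j$ of $P^j$ is prime to $Dc_1\cdots c_{j-1}$. We may multiply $P^j$ by diagonal sign matrices, since this replaces $A^j$ by an equivalent system. So we assume that $P^j\in\mathbf S(\mathbb Q)$.

The reduction $\mathbf S(\mathbb Z)\to\mathbf S(\mathbb Z/D^2)$ is onto. Choose $h_j\in\mathbf S(\mathbb Z)$ with $h_j\equiv P^j\pmod{D^2}$, and choose $\gamma_j\in\Gamma$ with $\rho(\gamma_j)=h_j$. Put
$$\Phi_j=\lambda(P^jh_j^{-1})\,\gamma_j,\qquad y_j=\gamma_j^{-1}\lambda(h_j)\,s(A^0).$$

The linear map $\Phi_j$ preserves $Y$ and images in $U\otimes\mathbb Q$, and it satisfies $\operatorname{lk}\circ\,\Phi_j=P^j\circ\operatorname{lk}$. By $(*)$,
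$$\Phi_j\equiv\gamma_j\pmod D.\tag{1}$$
Its denominators involve only primes dividing $Dc_j$, and (1) excludes those dividing $D$. Hence $q_j\Phi_j\Lambda\subset\Lambda$ for some power $q_j$ of $c_j$.

The point $y_j$ lies in $Y$, and $\operatorname{lk}(y_j)=A^0$. By Lemma 3.3,
$$\Phi_jy_j=\lambda(P^j)s(A^0)=s(A^j).$$
Both $y_j$ and $s(A^j)$ have denominators dividing $D^2$, so both are $q_j$-integral.

By Lemma 4.1 there is $T_0\in\mathcal T$ whose image $x\in\bar X$ satisfies $\operatorname{lk}(x)=A^0$ and $x\equiv y_j\pmod{q_j}$ for all $j$. Then
$$\Phi_jx=s(A^j)+(q_j\Phi_j)\Bigl(\frac{x-y_j}{q_j}\Bigr)$$
is $q_j$-integral. Since also $q_j\Phi_jx\in\Lambda$, we get $\Phi_jx\in\Lambda$. Now (1) gives $\Phi_jx-\gamma_jx\in D\Lambda$.

The element $\gamma_jx$ lies in the group $\bar X\subset\Lambda$. Hence, by Lemma 3.1,
$$(\gamma_jx)^{-1}(\Phi_jx)\in Y\cap(1+D\Lambda)\subset\Delta .$$
By the definition of $\Delta$, this element is the image of a string link $S_j\in\mathcal T$ with $S_j=1$ in $R/eR$. Put
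$$T_j=(\gamma_jT_0)\cdot S_j .$$

The image of $T_j$ in $V$ is $\Phi_jx$. Therefore $\operatorname{lk}(T_j)=P^jA^0=A^j$, and $T_j$ and $\gamma_jT_0$ have the same image in $U\otimes\mathbb Q$. They also have the same image in $R/eR$. Lemmas 2.3 and 2.2(i) give
$$v(H(T_j))=v(H(\gamma_jT_0))=v(H(T_0))$$
for every invariant $v$ of order $\le n$. As $n$ was arbitrary, the systems are inseparable. □

## 5. Linking Systems Modulo Prime Powers

*Proof of Proposition 1.2.* Let $A$ and $A'$ be inseparable, and let $q$ be a power of a prime $p$. Let $E$ be the finite $p$-group of linking systems modulo $q$. Let $\chi:E\to\mathbb Z/p$ be the characteristic function of the set of reductions of systems equivalent to $A$.

Define $v(H)$ to be the value of $\chi$ on any system carried by $H$. This is an invariant of handlebody-links.

A crossing change of a spine translates the linking system by a vector that is unaffected by crossing changes in other balls. So an alternating sum of values of $v$ over $k$ crossing changes is the value of the linear extension of $\chi$ on an element of the $k$-th power of the augmentation ideal of $(\mathbb Z/p)[E]$. This ideal is nilpotent, so $v$ has finite order.

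By inseparability, $\chi(A')=\chi(A)=1$. Thus $A$ and $A'$ are equivalent modulo $q$. □

For the corollaries, note that $PA(C)=A(C')$ holds exactly when
$$P=(Q,\ {}^tQ^{-1},\ Q)\quad\text{and}\quad Q\,C\,{}^tQ=C'\tag{2}$$
for some $Q$. The same is true modulo any integer.

*Proof of Corollary 1.3.* Write $C_u=e_1\,{}^tw_u$, where $e_1={}^t(1,0)$ and $w_u={}^t(u,p)$.

(i) Suppose that $Q\in GL_2(\mathbb Z)$ and $QC_u\,{}^tQ=C_{u'}$. Then $Qe_1=\varepsilon e_1$ and $Qw_u=\varepsilon w_{u'}$ for a sign $\varepsilon$. The first coordinate of the second equation gives $u\equiv u'\pmod p$. Conversely, $Q=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ takes $C_u$ to $C_{u+bp}$.

(ii) Suppose that $u'\equiv a^2u\pmod p$, and let $m$ be a positive integer. Choose a positive integer $t$ prime to $m$ with $t\equiv a\pmod p$. The matrix $\operatorname{diag}(t,t^{-1})$ takes $C_u$ to $C_{t^2u}$, and an integral matrix as in (i) takes this to $C_{u'}$. By (2), $A(C_u)$ and $A(C_{u'})$ are semi-equivalent. Theorem 1.1 now gives the "if" part.

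Conversely, Proposition 1.2 and (2) give $QC_{u_0}\,{}^tQ\equiv C_{u_j}\pmod p$ for some $Q$. The upper left entries give $u_j\equiv Q_{11}^2u_0\pmod p$.

For the last assertion, let $u$ run over the nonzero squares modulo $p$. □

*Remark.* The ordering of the components plays no essential role. Only $A_{13}$ fails to be unimodular, so the only possible reordering exchanges the first and third components. It replaces $C_u$ by its transpose. If $u\bar u+cp=1$, then $Q=\left(\begin{smallmatrix}\bar u&c\\p&-u\end{smallmatrix}\right)$ takes this transpose to $C_{\bar u}$. So the systems with $p=5$ and $u=1,4$ remain inequivalent for unordered handlebody-links.

*Proof of Corollary 1.4.* Suppose that the systems are inseparable. By Proposition 1.2, (2) and compactness, the forms are equivalent over every $\mathbb Z_p$. Being positive definite, they are also equivalent over $\mathbb R$. So they lie in one genus.

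For the converse we use the following classical theorem [14], [1, Chapter 9]. If $C$ and $C'$ lie in one genus, then for every positive integer $m$ there is a rational matrix $Q$, with denominators prime to $m$, such that $QC\,{}^tQ=C'$.

Forms in one genus have the same determinant, so $\det Q=\pm1$. By (2) the systems $A(C^j)$ are semi-equivalent, and Theorem 1.1 applies. □
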